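\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hrnp}{H^{(r)}(n,p)}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[A sharp Dirac-type theorem for Berge cycles]{A sharp Dirac-type theorem for Berge cycles\\ in the random hypergraph process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Hamilton Berge cycle is a cyclic ordering of the vertices of a hypergraph together with distinct hyperedges, one containing each pair of consecutive vertices. We prove that for every $r\ge2$ there is a constant $C$ such that asymptotically almost surely the following holds at all steps of the random $r$-uniform hypergraph process, from the moment the minimum degree reaches two. If $d$ is the current average degree, then every spanning subgraph of minimum degree at least two which retains a proportion $2^{1-r}+C/\sqrt d$ of the edges at each vertex contains a Hamilton Berge cycle. We also locate the critical degree up to a constant multiple of the standard deviation of a vertex degree, plus a constant. For $r\ge3$, earlier results required an error term linear in $d$ and an edge probability at least a large constant times the threshold.
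\end{abstract}
\maketitle

\section{Introduction}

By Dirac's theorem~\cite{Dirac}, a graph on $n\ge3$ vertices with minimum degree at least $n/2$ is Hamiltonian. Thus one has to delete about half of the edges at some vertex of $K_n$ to destroy all Hamilton cycles. The proportion that has to be deleted is called the \emph{local resilience}, and Sudakov and Vu~\cite{SV} proposed to study it in random graphs. They showed that for Hamiltonicity of $G(n,p)$ it is asymptotically almost surely (a.a.s.)\ $1/2+o(1)$ when $p>\ln^4n/n$, and Lee and Sudakov~\cite{LS} extended this to $p\gg\ln n/n$. The range was completed by Montgomery~\cite{Mon} and by Nenadov, Steger and Truji\'c~\cite{NST}, who proved that the random graph process has resilience $1/2+o(1)$ as soon as its minimum degree is two.

This paper concerns the corresponding problem for $r$-uniform hypergraphs. For such a hypergraph $H$, we write $\deg_H(v)$ for the number of edges containing $v$, $\delta_1(H)$ for the minimum of these degrees, and $\Delta_2(H)$ for the largest number of edges containing a pair of vertices. In the random hypergraph $\Hrnp$, the $r$-subsets of $[n]$ are present independently with probability $p$. The \emph{random hypergraph process} $(\cH_m)_{0\le m\le\binom nr}$ is obtained by ordering the $r$-subsets of $[n]$ uniformly at random and letting $\cH_m$ consist of the first $m$ of them.

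\begin{definition}
A \emph{Berge cycle} consists of distinct vertices $v_1,\dots,v_k$ and distinct edges $e_1,\dots,e_k$ with $v_i,v_{i+1}\in e_i$ for all $i$, where $v_{k+1}=v_1$. It is a \emph{Hamilton Berge cycle} if $v_1,\dots,v_k$ are all the vertices of the hypergraph. \emph{Berge paths} are defined analogously.
\end{definition}

The problem is completely understood for the complete hypergraph. Coulson and Perarnau~\cite{CP} and Kostochka, Luo and McCourt~\cite{KLM} showed that, for large $n$, the condition $\delta_1(H)>\binom{\lfloor(n-1)/2\rfloor}{r-1}$ forces a Hamilton Berge cycle, and this is best possible. In the random setting, Bal, Berkowitz, Devlin and Schacht~\cite{BBDS} proved that a.a.s.\ the process acquires a Hamilton Berge cycle at the very step at which its minimum degree becomes two. The average degree is then $(1+o(1))\ln n$. The first resilience result is due to Clemens, Ehrenm\"uller and Person.

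\begin{theorem}[\cite{CEP}]\label{thm:CEP}
Let $r\ge3$, $\gamma>0$ and $p\ge\ln^{17r}n/n^{r-1}$. Then a.a.s.\ all spanning subgraphs $H$ of $\Hrnp$ with $\delta_1(H)\ge(2^{1-r}+\gamma)p\binom n{r-1}$ have a Hamilton Berge cycle.
\end{theorem}

Chen and Zhang~\cite{CZ} (as quoted in~\cite{ZCL}) obtained the same conclusion for $p\ge C\ln n/n^{r-1}$ with a large constant $C=C(r,\gamma)$. In that range, Zhang, Chen and Liu~\cite{ZCL} recently replaced the minimum degree condition by a P\'osa-type condition, extending a theorem for graphs of Condon, Espuny D\'iaz, Kim, K\"uhn and Osthus~\cite{CEKKO}. These results leave two questions. Is the random hypergraph already resilient when its first Hamilton Berge cycle appears? And how small can $\gamma$ be as a function of $n$ and $p$?

\subsection*{Main result}
Given $p$, or given $m$ and $p=m/\binom nr$, we put
\[
d=p\binom{n-1}{r-1},\qquad \sigma=1+\sqrt{(1-p)d},\qquad h=\Big\lfloor\frac{n-1}2\Big\rfloor,\qquad \theta=\binom h{r-1}\Big/\binom{n-1}{r-1}.
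\]
Thus $d$ and $\sigma-1$ are the mean and the standard deviation of a degree in $\Hrnp$, and $2^{1-r}-O(1/n)\le\theta\le2^{1-r}$.

\begin{theorem}\label{thm:main}
For every integer $r\ge2$ there is a constant $C$ such that a.a.s.\ the following holds simultaneously for all $m$ with $\delta_1(\cH_m)\ge2$.
\begin{enumerate}[(a)]
\item Every spanning subgraph $H$ of $\cH=\cH_m$ with
\begin{equation}\label{eq:dirac}
\delta_1(H)\ge2\qquad\text{and}\qquad \deg_H(v)\ge\Big(\theta+\frac{C\sigma}d\Big)\min\{\deg_{\cH}(v),d\}\quad\text{for all }v
\end{equation}
contains a Hamilton Berge cycle.
\item Some spanning subgraph $H$ of $\cH_m$ with $\delta_1(H)\ge2$ and $\deg_H(v)\ge(\theta-C\sigma/d)\deg_{\cH_m}(v)$ for all $v$ contains no Hamilton Berge cycle.
\end{enumerate}
\end{theorem}

The condition $\delta_1(H)\ge2$ is necessary for a Hamilton Berge cycle, so the range of $m$ is the largest possible. Taking $H=\cH_m$ gives the hitting time theorem for Berge cycles from~\cite{BBDS}. For $r=2$, the theorem sharpens the hitting time results of~\cite{Mon,NST} by replacing $o(1)$ with $O(1/\sqrt d)$, and we are not aware of an earlier bound of this order. For the binomial model we obtain the following strengthening of Theorem~\ref{thm:CEP}.

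\begin{corollary}\label{cor:binomial}
For every $r\ge2$ there is a constant $C'$ such that for every $p=p(n)$ a.a.s.\ every spanning subgraph $H\subseteq\Hrnp$ with
\[
\delta_1(H)\ge p\binom{\lfloor(n-1)/2\rfloor}{r-1}+C'\sigma
\]
contains a Hamilton Berge cycle. If $d\ge C'\ln n$, then a.a.s.\ this is false with $-C'\sigma$ in place of $+C'\sigma$.
\end{corollary}

We do not determine where the critical degree lies within this window of width $O(\sigma)$. For $r=2$ and $p=1/2$, a result of Minzer, Sah and Sawhney~\cite{MSS} on friendly bisections, which relies on a numerical hypothesis, shows that a positive term of order $\sigma$ is needed in~\eqref{eq:dirac}.

Our method also extends the P\'osa-type theorem of~\cite{ZCL} to the whole process.

\begin{theorem}\label{thm:posa}
For all $r\ge2$ and $\gamma>0$, a.a.s.\ the following holds for all $m$. Let $H\subseteq\cH_m$ be a spanning subgraph with $\delta_1(H)\ge2$ whose vertices can be ordered as $v_1,\dots,v_n$ so that
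\[
\deg_H(v_i)\ge\big(\min\{i/n,1/2\}^{r-1}+\gamma\big)\min\{\deg_{\cH_m}(v_i),d\}\qquad\text{for all }i\in[n].
\]
Then $H$ contains a Hamilton Berge cycle.
\end{theorem}

We use P\'osa's rotations~\cite{Posa} together with a union bound over sparse subgraphs, as in~\cite{LS,Mon}. This union bound loses more than the error term in Theorem~\ref{thm:main} allows. We therefore use it only for coarse estimates, chiefly for a stability result, which we phrase in the language of fingerprints and containers~\cite{BMS,ST}. The division into one non-extremal and two extremal cases, and the use of a perfect matching in the bipartite case, follow the treatment of dense Dirac graphs by Krivelevich, Lee and Sudakov~\cite{KLS}.

\subsection*{Organization of the paper}
Section~\ref{sec:prob} lists the tail bounds we need. In Section~\ref{sec:aux} we define pseudorandom hypergraphs and reduce the problem to one about multigraphs. Section~\ref{sec:rot} deals with rotations and Section~\ref{sec:stab} with the stability lemma. We outline and then prove Theorem~\ref{thm:main}(a) in Section~\ref{sec:main}. Theorem~\ref{thm:main}(b) and Corollary~\ref{cor:binomial} are proved in Section~\ref{sec:lower}, and Theorem~\ref{thm:posa} in Section~\ref{sec:posa}.

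\section{Probabilistic tools: tail bounds}\label{sec:prob}

The following three inequalities are classical, see e.g.~\cite{BLM}. In each of them $\xi_1,\xi_2,\dots$ are finitely many independent Bernoulli variables.

\begin{theorem}[Chernoff's inequality]\label{thm:chernoff}
Let $Z=\sum_i\xi_i$ and $\mu=\EE Z$. Then $\PP[Z\ge t]$ for $t\ge\mu$ and $\PP[Z\le t]$ for $0<t\le\mu$ are at most $e^{-\mu}(e\mu/t)^t$. In particular, $\PP[Z\le\mu/2]\le e^{-\mu/8}$.
\end{theorem}

\begin{theorem}[Bernstein's inequality]\label{thm:bernstein}
Let $Z=\sum_ia_i\xi_i$ with $0\le a_i\le r$. Then for all $t>0$,
\[
\PP\big[|Z-\EE Z|\ge t\big]\le2\exp\Big(-\frac{t^2}{2\operatorname{Var}Z+2rt/3}\Big).
\]
\end{theorem}

\begin{theorem}[McDiarmid's inequality]\label{thm:mcd}
Let $Z$ be a function of the $\xi_i$ which changes by at most $a_i$ when $\xi_i$ is changed. Then $\PP[Z\le\EE Z-t]\le\exp(-2t^2/\sum_ia_i^2)$ for all $t>0$.
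\end{theorem}

\section{Further definitions and auxiliary lemmas}\label{sec:aux}

Throughout, $r$ is fixed and $n$ is large. Asymptotic notation is uniform: the implied bounds depend only on $n$ and on the fixed constants. We put
\[
\beta=(\ln\ln n)^{-1/4}\qquad\text{and}\qquad\eps=\beta^{1/3}.
\]
Graphs are identified with their edge sets. For vertex sets $X$ and $Y$, not necessarily disjoint, $X*Y$ is the graph of all pairs $xy$ with $x\in X$, $y\in Y$ and $x\ne y$. The set $N_F(X)$ consists of all vertices with an $F$-neighbour in $X$, and it may meet $X$. Edges of multigraphs are counted with multiplicity.

For a hypergraph or multigraph $H$ and a graph $J$, let $e_H(J)$ be the number of edges of $H$ which contain an edge of $J$. Let $\deg_H(x,Y)$ be the number of edges $e\ni x$ with $e\setminus\{x\}\subseteq Y$. For $r$-uniform $H\subseteq\cH$ and any $X\subseteq[n]$, double counting gives
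\begin{equation}\label{eq:count}
r\,e_H(J)\ge\sum_{x\in X}\Big(\deg_H(x)-\deg_\cH\big(x,[n]\setminus N_J(x)\big)\Big).
\end{equation}

\subsection{Fingerprints}
We need to control the number of random edges in certain dense graphs which themselves depend on the random hypergraph. This is possible because each of them is determined by few edges.

Let $U\subseteq[n]$, let $L$ be a matching on $[n]$ with no edge between $U$ and $[n]\setminus U$, and let $R_0\subseteq R$ be graphs on $U$. A \emph{full path} of $R$ is a path in $R\cup L$ with vertex set $U$ which contains $L[U]$. We use the following notation, suppressing $U$, $L$ and $R_0$.
\begin{itemize}
\item $\cE(R)$ is the graph of all pairs $xy$ such that $R$ has a full path with ends $x$ and $y$.
\item $\cT_y(R)$ is the set of triples $(x,u,w)$ with $uw\in R_0$ such that $u$ immediately precedes $w$ on some full path of $R$ from $x$ to $y$.
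\item $\Psi_y(R)=n\deg_{\cE(R)}(y)+|\cT_y(R)|$ and $\Psi(R)=\sum_{y\in U}\Psi_y(R)$.
\end{itemize}
All of these are increasing in $R$, and $\Psi(R)\le n^3+2n^2e(R_0)$.

\begin{definition}[Fingerprints and test graphs]\label{def:finger}
For $\Phi=(U,L,R_0,R)$ as above, let $J(\Phi)$ be the graph on $[n]$ consisting of
\begin{enumerate}[(i)]
\item the edges of $\cE(R)$,
\item the pairs $xw$ such that $x$ is an end of a full path of $R$ and $w\notin U\cup V(L)$,
\item the pairs $f\subseteq U$ with $\Psi(R+f)>\Psi(R)+\beta n^2$.
\end{enumerate}
We call $\Phi$ a \emph{fingerprint} of a hypergraph or multigraph $H$ if $e(R)\le5\beta n\ln n$, and all edges of $R$ and all but at most $\sqrt n$ edges of $L$ are contained in edges of $H$. A \emph{test graph} of $H$ is any Boolean combination of $J(\Phi)$, $\cE(R)$, $X*Y$ and $X'*Y'$, where $\Phi$ is a fingerprint of $H$ and $X,Y,X',Y'\subseteq[n]$.
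\end{definition}

An $r$-uniform hypergraph with at most $s$ edges, where $s\ge n$, has $e^{O(s)}$ test graphs. Indeed, each is specified by three sets of pairs covered by its edges, at most $\sqrt n$ further pairs, five vertex sets and a Boolean function. If $\cH$ has $m\ge0.9n\ln n/r$ edges, then each of its test graphs is a test graph of a subhypergraph with at most $s=7r\beta m$ edges. Hence the number of test graphs of $\cH$ is at most
\begin{equation}\label{eq:tests}
e^{O(s)}\sum_{j\le s}\frac{m^j}{j!}\le e^{O(s)}\Big(\frac{em}s\Big)^s=e^{o(\eps^2m)}.
\end{equation}

\subsection{Pseudorandom hypergraphs}
We fix a constant $K=K(r)$ which is large enough for the proof of Lemma~\ref{lem:pseudo}.

\begin{definition}[Pseudorandomness]
Let $\cH$ be an $r$-uniform hypergraph on $[n]$ with $m=p\binom nr$ edges and average degree $d\ge0.9\ln n$. A vertex is \emph{small} if its degree is less than $d/(100K)$. We call $\cH$ \emph{pseudorandom} if the following holds.
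\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} There are at most $n^{1/3}$ small vertices, and none if $d\ge K\ln n$. No two of them are joined by a Berge path with at most four edges.
\item\label{P2} We have $\Delta_2(\cH)\le d/\ln^2n+K$, and for every $X\subseteq[n]$ at most $(K|X|/n+\ln^{-1/2}n)d|X|$ edges have two or more vertices in $X$.
\item\label{P3} For all $X,Y\subseteq[n]$,
\[
\Big|\sum_{x\in X}\Big(\deg_\cH(x,Y)-p\binom{|Y\setminus\{x\}|}{r-1}\Big)\Big|\le K\sigma n.
\]
\item\label{P4} For every $X\subseteq[n]$ and every test graph $J$ of $\cH$,
\[
\Big|\sum_{x\in X}\Big(\deg_\cH\big(x,[n]\setminus N_J(x)\big)-p\binom{n-1-\deg_J(x)}{r-1}\Big)\Big|\le\eps dn.
\]
\end{enumerate}
\end{definition}

Write $z_+=\max\{z,0\}$. Taking $Y=[n]$ in~\ref{P3} gives
\begin{equation}\label{eq:degrees}
\sum_v\big(d-\deg_\cH(v)\big)_+\le K\sigma n\qquad\text{and}\qquad\sum_v\big(\deg_\cH(v)-d\big)_+\le K\sigma n.
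\end{equation}

\begin{lemma}\label{lem:pseudo}
A.a.s.\ every $\cH_m$ with $\delta_1(\cH_m)\ge2$ is pseudorandom.
\end{lemma}

\begin{proof}
A.a.s.\ the minimum degree reaches two only when $d=(1+o(1))\ln n$ (see~\cite{BBDS}), so let $d\ge0.9\ln n$. For $p=m/\binom nr$, the most likely number of edges of $\Hrnp$ is $m$, and it has probability at least $n^{-r}$. Hence a property which fails in $\Hrnp$ with probability $o(n^{-2r})$, uniformly in $p$, a.a.s.\ holds for all the corresponding $\cH_m$. We verify \ref{P2}--\ref{P4} in this way.

A pair lies in at most $rd/n$ edges in expectation. By Theorem~\ref{thm:chernoff}, the bound on $\Delta_2$ fails with probability at most $n^2(er\ln^2n/n)^K$. For $|X|=x$, the expected number of edges with two or more vertices in $X$ is $\mu\le rx^2d/n$. The bound $t$ in~\ref{P2} satisfies $t\ge0.9x\sqrt{\ln n}$ and $e\mu/t\le1/e$, and also $e\mu/t\le\sqrt{x/n}$ if $x\le n/\ln^2n$. So it fails with probability at most
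\[
\sum_{1\le x\le n/\ln^2n}\Big(\frac{en}x\Big)^x\Big(\frac xn\Big)^{0.45x\sqrt{\ln n}}+\sum_{x>n/\ln^2n}(e\ln^2n)^xe^{-0.9x\sqrt{\ln n}}=n^{-\omega(1)}.
\]

For fixed $X$, $Y$ and $J$, the sums in \ref{P3} and \ref{P4} have the form $Z-\EE Z$ with $Z$ as in Theorem~\ref{thm:bernstein} and $\operatorname{Var}Z\le r(1-p)dn\le r\sigma^2n$. Since $\sigma\ge1$, property \ref{P3} fails with probability at most $4^n\cdot2e^{-2n}$.

For \ref{P4}, fix a set $S$ of at most $s=7r\beta m$ possible edges, a test graph $J$ of $S$ and a set $X$. Conditioning on $S\subseteq\Hrnp$ changes $\EE Z$ by at most $rs=o(\eps dn)$, so the conditional failure probability is $e^{-\Omega(\eps^2m)}$. As $\sum_Sp^{|S|}\le\sum_{j\le s}m^j/j!$, the estimate~\eqref{eq:tests} shows that the total failure probability is also $e^{-\Omega(\eps^2m)}$.

It remains to prove \ref{P1}. If $d\ge K\ln n$, then $\Hrnp$ has a small vertex with probability at most $ne^{-d/8}=o(n^{-2r})$. For the other values of $m$, generate the process from independent uniform labels on the $r$-sets. This yields binomial hypergraphs $\cH^-$ and $\cH^+$ with expected degrees $0.8\ln n$ and $2K\ln n$ such that a.a.s.\ $\cH^-\subseteq\cH_m\subseteq\cH^+$ for all these $m$. A small vertex of $\cH_m$ then has degree below $0.01\ln n$ in $\cH^-$. By Theorem~\ref{thm:chernoff}, a given vertex has such a degree with probability at most $n^{-0.7}$, even if we ignore $O(n^{r-2})$ of its possible edges. So a.a.s.\ there are at most $n^{1/3}$ such vertices. The expected number of Berge paths in $\cH^+$ with at most four edges which join two of them is $O(n\ln^4n)\cdot n^{-1.4}=o(1)$. Here we obtain independence by ignoring the edges of the path and those containing both its ends.
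\end{proof}

\subsection{A sampling lemma}
We select one pair from each hyperedge, so that cycles in the resulting multigraph are Berge cycles. Each small vertex is replaced by an edge which the cycle must use.

\begin{lemma}\label{lem:sampling}
For every $c>0$ there is $\kappa>0$ such that the following holds. Let $\cH$ be pseudorandom, and let $V$ be the set of its vertices that are not small. Let $H\subseteq\cH$ be spanning with $\delta_1(H)\ge2$ and $\deg_H(v)\ge c\min\{\deg_\cH(v),d\}$ for all $v$. Then there are a multigraph $F$ and a matching $M$ on $V$, with $|M|=n-|V|$, such that the edges of $F$ lie in distinct edges of $H$ and
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} if $F\cup M$ has a Hamilton cycle containing $M$, then $H$ has a Hamilton Berge cycle;
\item\label{F2} every vertex of $V$ sends at least $\kappa d$ edges of $F$ to $V\setminus V(M)$;
\item\label{F3} $e(F[X])\le(K|X|/n+\ln^{-1/2}n)d|X|$ for all $X\subseteq V$;
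\item\label{F4} $e_F(J)\ge e_H(J)/(4r^2)-o(dn)$ for all test graphs $J$ of $F$;
\item\label{F5} $e_F(X*Y)\ge e_H(X*Y)/(4r^2)-9n$ for all $X,Y\subseteq[n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each small vertex $z$ choose two distinct edges $e,e'\ni z$ of $H$ and distinct vertices $u\in e\setminus\{z\}$ and $u'\in e'\setminus\{z\}$, and put $uu'$ into $M$. By \ref{P1}, $M$ is a matching on $V$ and all chosen edges are distinct. Moreover $|M|d=o(n)$, so $H'=H[V]$ contains all but $o(n)$ edges of $H$. We form $F$ by selecting one pair from every edge of $H'$. Then \ref{F1} is clear and \ref{F3} follows from \ref{P2}.

By \ref{P1}, a vertex $v\in V$ shares edges with at most three vertices which are small or in $V(M)$. Since $\Delta_2(\cH)=o(d)$, at least $cd/(200K)$ edges $e\ni v$ of $H$ satisfy $e\setminus\{v\}\subseteq V\setminus V(M)$. Put $\kappa=c/(1000rK)$. Every edge has $r$ vertices, so by Hall's theorem we can assign $2\lceil\kappa d\rceil$ of these edges to each $v$, with no edge assigned twice. Group the edges assigned to $v$ into couples. In each couple choose one edge at random, and select from it a pair containing $v$. From all other edges of $H'$ select a uniformly random pair. All choices are independent. Property \ref{F2} holds for every outcome.

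Given a graph $J$, take at least $e_{H'}(J)/2$ of the edges counted by $e_{H'}(J)$, no two of them forming a couple. Each yields a pair in $J$ with probability at least $1/r^2$, independently of the others. By Theorem~\ref{thm:chernoff},
\[
\PP\big[e_F(J)<e_{H'}(J)/(4r^2)\big]\le\exp\big(-e_{H'}(J)/(16r^2)\big).
\]
Now \ref{F4} and \ref{F5} follow from a union bound over the test graphs of $\cH$ with $e_{H'}(J)\ge\eps dn$, using~\eqref{eq:tests}, and over the at most $4^n$ graphs $J=X*Y$ with $e_{H'}(J)\ge32r^2n$.
\end{proof}

We will often use \ref{F3} in the following form: a set $X$ of size $o(n)$ spans $o(d|X|)$ edges. In particular, all edge multiplicities in $F$ are $o(d)$.

\section{Rotations}\label{sec:rot}

In this section $F$, $M$, $V$ and $\kappa$ are as in Lemma~\ref{lem:sampling}.

\begin{definition}[Frame]
A \emph{frame} is a pair $(F',L)$ of a submultigraph $F'\subseteq F$ with vertex set $W\ne\emptyset$ and a matching $L$ on $W$, such that all but at most $\sqrt n$ edges of $L$ belong to $F$ and every vertex of $W$ sends at least $\kappa d/1000$ edges of $F'$ to $W\setminus V(L)$. It is \emph{Hamiltonian} if $F'\cup L$ has a Hamilton cycle containing $L$.
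\end{definition}

\subsection{An expansion lemma}
Every frame contains a sparse expander.

\begin{lemma}\label{lem:expand}
There is $\alpha=\alpha(r,\kappa)>0$ such that for every frame $(F',L)$ there is a graph $G\subseteq F'$ with at most $\lceil\beta^2\ln n\rceil n$ edges and $|N_G(X)\setminus V(L)|>3|X|$ for all $X\subseteq W$ with $1\le|X|\le\alpha n$.
\end{lemma}

\begin{proof}
Let each vertex choose $k=\lceil\beta^2\ln n\rceil$ of its edges to $W\setminus V(L)$, uniformly and independently, and let $G$ consist of the chosen edges. Fix sets $X$ and $Y$ of sizes $x$ and $3x$. By \ref{F3} for $X\cup Y$, the probability that one choice of $v$ ends in $Y$ is, on average over $v\in X$, at most
\[
q=\frac{8000}\kappa\Big(\frac{4Kx}n+\ln^{-1/2}n\Big).
\]
By the AM--GM inequality, all choices made by $X$ end in $Y$ with probability at most $q^{kx}$. So the probability that some set of size $x$ violates the claim is at most $\big((en/x)^4q^k\big)^x$. Choose $\alpha<1/4$ so that $q\le1/2$ for $x\le\alpha n$. If $x\le n/\sqrt{\ln n}$, then $q\le\ln^{-1/3}n$ and $q^k=n^{-\omega(1)}$. Otherwise $(en/x)^4q^k\le e^42^{-k}\ln^2n=o(1)$. Hence the sum over $x$ is $o(1)$.
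\end{proof}

\subsection{A rotation lemma}
Let $Q$ be a full path of $R$ from $x$ to $y$, let $w\in U\setminus V(L)$ with $w\ne x$, and let $u$ precede $w$ on $Q$. Then $Q-uw+xw$ is a full path of $R+xw$ from $u$ to $y$. We call it the \emph{rotation} of $Q$ at $w$. If $u=x$, it is $Q$ itself.

A \emph{block system} for a frame $(F',L)$ is a partition of $W$ into paths of $F'\cup L$, called \emph{blocks}, which together contain $L$ and have all their inner vertices in $V(L)$. The \emph{trivial} block system consists of the edges of $L$ and the remaining single vertices.

\begin{lemma}\label{lem:rotate}
Let $(F',L)$ be a non-Hamiltonian frame with a block system, and let $F'-V(L)$ be connected. Then there are a union of blocks $U$ and a graph $R_0\subseteq F'[U]$ with at most $2\beta^2n\ln n$ edges such that
\begin{enumerate}[(a)]
\item at least $\alpha n$ vertices have degree at least $\alpha n$ in $\cE(R_0)$;
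\item the ends of a full path of $F'[U]$ are never adjacent in $F'$;
\item no end of a full path of $F'[U]$ has an $F'$-neighbour outside $U\cup V(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be a largest union of blocks such that $F'[U]$ has a full path $P$. A vertex outside $U\cup V(L)$ is an end of its block, so maximality gives (c).

Let $R_0=G[U]\cup(P\setminus L)$ with $G$ from Lemma~\ref{lem:expand}. Take any full path $Q$ of $R_0$ ending in a vertex $y$. Let $S$ be the set of starting vertices of the paths obtained from $Q$ by sequences of rotations within $R_0$. Consider $x\in S$, a corresponding path $Q'$, and $w\in N_G(x)\setminus V(L)$. By (c) we have $w\in U$, so the predecessor of $w$ on $Q'$ lies in $S$. Either it is a neighbour of $w$ on $Q$, or an edge of $Q$ at $w$ was deleted in some rotation. Every deleted edge has an end in $S$. In both cases $w$ lies in $S$ or is a neighbour on $Q$ of a vertex of $S$. Thus $|N_G(S)\setminus V(L)|\le3|S|$, and so $|S|>\alpha n$. Repeating this with each vertex of $S$ as the fixed end proves (a).

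Suppose that (b) fails. Then $F'\cup L$ has a cycle on $U$ containing $L[U]$, so $U\ne W$. The ends of the blocks include $W\setminus V(L)$. This set is connected in $F'$ and every vertex has a neighbour in it, so the ends of the blocks induce a connected subgraph of $F'$. Hence some $u\in U$ is adjacent to an end of a block outside $U$. Delete a cycle edge at $u$ which is not in $L$, and attach this block. This contradicts the maximality of $U$.
\end{proof}

\subsection{A container lemma}
Next we enlarge $R_0$ until no further edge of $F$ gains much. This places $F$ inside a graph $D$ that is determined by a fingerprint.

\begin{lemma}\label{lem:container}
Suppose that $(F,M)$ is not Hamiltonian and $F-V(M)$ is connected. Then $F$ has a fingerprint $\Phi=(U,M,R_0,R)$ with $e_F(J(\Phi))=0$ such that $R_0$ satisfies Lemma~\ref{lem:rotate}(a). Let $D$ be the complement of $J(\Phi)$ on $[n]$, and for $x,y\in U$ let
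\[
g(x,y)=\sum_{w\in N_D(x)\cap U}\big(\Psi_y(R+xw)-\Psi_y(R)\big).
\]
Then $\sum_{x,y}g(x,y)\le\beta n^4$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:rotate} to $(F,M)$ with the trivial block system. Starting with $R=R_0$, repeatedly add to $R$ an edge of $F[U]$ that increases $\Psi$ by more than $\beta n^2$, until there is none. There are at most $(n+2e(R_0))/\beta$ steps, so $e(R)\le5\beta n\ln n$. By Lemma~\ref{lem:rotate}(b), (c) and the stopping rule, $F$ has no edge of any of the three types in Definition~\ref{def:finger}. Finally, every edge of $D[U]$ increases $\Psi$ by at most $\beta n^2$, which gives the bound on $g$.
\end{proof}

\section{Stability lemma}\label{sec:stab}

In this section and the next, $\cH$ is pseudorandom, $H\subseteq\cH$ satisfies~\eqref{eq:dirac} with a sufficiently large $C=C(r)$, and $(F,M)$ is given by Lemma~\ref{lem:sampling} with $c=2^{-r}$. We may assume $\kappa\le\theta/(12r^3)$.

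\subsection{Edge distribution}
We need one precise estimate for pairs of sets and one coarse estimate for all test graphs. The first is the only place where the term $C\sigma/d$ is used.

\begin{lemma}\label{lem:distribution}
The multigraph $F$ has the following properties.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} Let $X,Y\subseteq V$ and $s\ge0$. If $|X|\ge n/3$ and $|Y\setminus\{x\}|\le h+2|M|-s$ for all $x\in X$, then $e_F\big(X*(V\setminus Y)\big)>\kappa sd$.
\item\label{D2} Every test graph $J$ of $F$ satisfies
\[
\frac{\kappa d}n\sum_{v\in[n]}\Big(\deg_J(v)-\frac n2\Big)_+-o(dn)\le e_F(J)\le\frac{2rd}n\,e(J)+o(dn).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:dirac} and \eqref{eq:degrees}, every $X\subseteq[n]$ satisfies
\begin{equation}\label{eq:sum}
\sum_{x\in X}\deg_H(x)\ge(\theta d+C\sigma)|X|-K\sigma n.
\end{equation}
We also use that $\binom b{r-1}\le(1-s/n)\binom a{r-1}$ for integers $a\le n$ and $0\le b\le a-s$.

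Since $|M|d=o(n)$, we have $p\binom{h+2|M|}{r-1}\le\theta d+1$. For $J=X*([n]\setminus Y)$, inequalities \eqref{eq:count}, \eqref{eq:sum} and \ref{P3} therefore give
\[
r\,e_H(J)\ge\big(\theta d+C\sigma-(1-s/n)(\theta d+1)\big)|X|-2K\sigma n\ge\frac{\theta sd}3+\Big(\frac C3-2K-1\Big)\sigma n.
\]
As $\sigma\ge1$ and $C$ is large, \ref{D1} follows from \ref{F5}.

For \ref{D2}, let $X$ be the set of vertices $x$ with $s_x:=\deg_J(x)-n/2>0$. For these we have $n-1-\deg_J(x)\le h-s_x$. Hence \eqref{eq:count}, \eqref{eq:sum} and \ref{P4} give $r\,e_H(J)\ge\theta d\sum_{x\in X}s_x/n-o(dn)$, and the lower bound follows from \ref{F4}. Finally, \ref{P4} with $X=[n]$ yields
\[
e_F(J)\le e_\cH(J)\le p\sum_x\deg_J(x)\binom{n-2}{r-2}+\eps dn\le\frac{2rd}n\,e(J)+\eps dn.\qedhere
\]
\end{proof}

\subsection{A stability lemma}
We show that if $(F,M)$ is not Hamiltonian, then $F$ is almost disconnected or has an almost independent set containing half of the vertices.

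\begin{lemma}[Stability lemma]\label{lem:stability}
If $(F,M)$ is not Hamiltonian, then there is a set $X\subseteq V$ with $|X|=n/2+o(n)$ such that $e_F\big(X*(V\setminus X)\big)=o(dn)$ or $e_F(X*X)=o(dn)$.
\end{lemma}

\begin{proof}
First, $F-V(M)$ is connected. Otherwise its smallest component $X$ satisfies $\alpha n<|X|\le n/2$ by Lemma~\ref{lem:expand}, and $e_F(X*(V\setminus Y))=0$ for $Y=X\cup V(M)$. Then \ref{D2} gives $|X|\ge n/2-o(n)$, and we obtain a contradiction to \ref{D1} with $s=0$.

Let $\Phi$, $D$ and $g$ be given by Lemma~\ref{lem:container}. By \ref{D2}, all but $o(n)$ vertices have degree at least $n/2-o(n)$ in $D$. Call these vertices \emph{heavy}. There are at least $\alpha^2n^2$ ordered pairs $(x,y)$ with $xy\in\cE(R_0)$. By Markov's inequality we can choose one such that $x$ and $y$ are heavy,
\begin{equation}\label{eq:gain}
g(x,y)\le\sqrt\beta\,n^2\qquad\text{and}\qquad\sum_zg(z,y)\le\sqrt\beta\,n^3.
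\end{equation}
Let $Q=v_1\dots v_\ell$ be a full path of $R_0$ from $x$ to $y$, and let $S=N_{\cE(R)}(y)$. Since $\cE(R)$ and $D$ are edge-disjoint and $y$ is heavy, $|S|\le n/2+o(n)$. By Definition~\ref{def:finger}(ii), all $D$-neighbours of vertices of $S$ lie in $U\cup V(M)$.

\step{The first rotation.}
Put
\[
I=\{i\in[\ell-1]\colon xv_{i+1}\in D,\ v_{i+1}\notin V(M)\}\qquad\text{and}\qquad X=\{v_i\colon i\in I\}.
\]
As $x\in S$ is heavy, $|I|\ge n/2-o(n)$. For $i\in I$, the path $Q_i=v_i\dots v_1v_{i+1}\dots v_\ell$ is a full path of $R+xv_{i+1}$. So every $v_i\in X\setminus S$ contributes at least $n$ to $g(x,y)$, and $|X\setminus S|=o(n)$ by~\eqref{eq:gain}. It follows that $|X|=n/2+o(n)$ and $|X\triangle S|=o(n)$.

\step{The second rotation.}
Consider the pairs $(i,k)\in I\times[\ell]$ with $k\notin\{i,i+1\}$ and $v_k\notin V(M)$. This excludes only $o(n^2)$ pairs. The predecessor of $v_k$ on $Q_i$ is $v_{k'}$, where
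\[
k'=k+1\quad\text{if }k<i,\qquad\qquad k'=k-1\quad\text{if }k>i+1.
\]
For fixed $i$, the map $k\mapsto k'$ is injective. The edge $v_{k'}v_k$ lies in $Q\setminus M\subseteq R_0$, so $(v_i,v_{k'},v_k)\in\cT_y(R+xv_{i+1})$. By the first bound in~\eqref{eq:gain}, all but $o(n^2)$ of these triples already lie in $\cT_y(R)$. For such a triple, rotating a witnessing path at $v_k$ shows that $v_{k'}y\in\cE(R+v_iv_k)$. If moreover $v_iv_k\in D$ and $v_{k'}\notin S$, then $v_k$ contributes at least $n$ to $g(v_i,y)$. By the second bound in~\eqref{eq:gain}, this happens for $o(n^2)$ pairs. Since $|S\setminus X|=o(n)$, we conclude that $v_iv_k\in D$ implies $k'\in I$, with $o(n^2)$ exceptions.

At most $|I|^2=n^2/4+o(n^2)$ pairs have $k'\in I$. At least $n^2/4-o(n^2)$ pairs have $v_iv_k\in D$, because all but $o(n)$ vertices of $X$ are heavy and lie in $S$. Therefore
\begin{equation}\label{eq:iff}
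v_iv_k\in D\iff k'\in I\qquad\text{for all but $o(n^2)$ pairs }(i,k),
\end{equation}
and
\begin{equation}\label{eq:volume}
\sum_{v\in X}\deg_D(v)=n^2/4+o(n^2).
\end{equation}

\step{Using the symmetry of $D$.}
Apply \eqref{eq:iff} to both $(i,k)$ and $(k,i)$. We find $\eta=o(1)$ with $\eta n\ge1$ such that all but at most $\eta^2n^2$ pairs $i<k$ in $I$ satisfy
\[
i+1\in I\iff v_iv_k\in D\iff k-1\in I.
\]
One of the $\lceil\eta n\rceil$ smallest elements of $I$ is the smaller member of at most $\eta n$ exceptional pairs. Hence the statement $k-1\in I$ has the same truth value for all but $o(n)$ indices $k\in I$.

If this value is `false', then $D$ has $o(n^2)$ edges in $J_0:=X*X$. If it is `true', then $D$ contains all but $o(n^2)$ pairs in $X$, and by~\eqref{eq:volume} it has $o(n^2)$ edges in $J_0:=X*(V\setminus X)$. In both cases $J_0\cap D$ is a test graph with $o(n^2)$ edges. All edges of $F$ lie in $D$, so \ref{D2} gives $e_F(J_0)=e_F(J_0\cap D)=o(dn)$.
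\end{proof}

\section{Proof of Theorem~\ref{thm:main}(a)}\label{sec:main}

\subsection{Proof outline}
By Lemma~\ref{lem:stability}, we may assume that $F$ is close to one of two extremal configurations. We first reassign $o(n)$ exceptional vertices to obtain a partition $(A,B)$ in which every vertex has many neighbours on the appropriate side. If $F$ is almost disconnected, then \ref{D1} provides two disjoint edges between $A$ and $B$. If $F$ has a large almost independent set, then the difference between $|A|$ and $|B|$ has to be compensated by edges inside the larger side, and we find these with the help of \ref{D1}. We add such edges to $M$. What remains is to find Hamilton cycles in frames that resemble random graphs or random balanced bipartite graphs, and for this Lemma~\ref{lem:rotate} and the coarse estimate \ref{D2} suffice.

\subsection{Rigorous details}
By Lemma~\ref{lem:pseudo}, it is enough to prove the following deterministic statement.

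\begin{theorem}\label{thm:pseudo}
For every $r\ge2$ there is a constant $C$ such that for all large $n$ and every pseudorandom $r$-uniform hypergraph $\cH$ on $[n]$, every spanning subgraph $H\subseteq\cH$ satisfying~\eqref{eq:dirac} contains a Hamilton Berge cycle.
\end{theorem}

\begin{proof}
\textbf{Setup.}
By \ref{F1}, it suffices to show that $(F,M)$ is Hamiltonian. We may assume that there is a set $X$ as in Lemma~\ref{lem:stability}. Put $\bar X=V\setminus X$. Then $e_F(J_0)=o(dn)$ in one of the following two cases:
\begin{align*}
&\text{the \emph{split case}:}&&J_0=X*\bar X,&&J_1=(X*X)\cup(\bar X*\bar X);\\
&\text{the \emph{bipartite case}:}&&J_0=X*X,&&J_1=X*\bar X.
\end{align*}
The graphs $J_0$ and $J_1$ are edge-disjoint, and every edge of $J_1$ has an end whose degree in $J_0$ is $n/2+o(n)$. Let $J$ be of the form $X'*Y'$, or of the form $\cE(R)$ for a fingerprint of $F$. Applying \ref{D2} to $J\cup J_0$ gives
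\begin{equation}\label{eq:dense}
e_F(J)\ge\frac{\kappa d}n\,e(J\cap J_1)-o(dn).
\end{equation}
From now on, edges are edges of $F$ unless stated otherwise. Let $\tau=\kappa d/100$.

\step{Exceptional vertices.}
Only $o(n)$ vertices have fewer than $20\tau$ edges in $J_1$. Indeed, let $X'$ be the set of such vertices in one of $X$ and $\bar X$, and let $Y'\in\{X,\bar X\}$ be the side joined to it by $J_1$. Then $X'*Y'$ has at least $|X'|(n/4-o(n))$ pairs, so \eqref{eq:dense} gives $\kappa d|X'|/5\ge\kappa d|X'|/4-o(dn)$.

Let $T_0$ consist of these vertices, the vertices with at least $\tau$ edges in $J_0$, and $V(M)$. Choose a positive $\rho=o(1)$ with $|T_0|+\big||X|-|\bar X|\big|\le\rho^2n$. In the bipartite case, let $M_0$ be a maximal matching in $F[\bar X]$, and if $|M_0|\le\rho n$, add $V(M_0)$ to $T_0$.

Starting from $T_0$, add vertices one at a time as long as some vertex sends at least $\tau$ edges into the current set. Let $T$ be the result. Then $|T|\le2|T_0|=o(n)$, since otherwise some $2|T_0|$ vertices would span at least $\tau|T_0|$ edges, contrary to \ref{F3}. By \ref{F3} again, repeatedly removing a vertex of minimum degree from $F[T]$ gives an ordering $z_1,z_2,\dots$ of $T$ in which each $z_i$ sends fewer than $\tau$ edges to later vertices. The \emph{back edges} of $z_i$ are its edges to vertices outside $V(M)\cup\{z_j\colon j\ge i\}$. By \ref{F2}, there are at least $99\tau$ of them.

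Consider partitions $(A,B)$ of $V$ with $X\setminus T\subseteq A$ and $\bar X\setminus T\subseteq B$. The \emph{target} of a vertex is its own side in the split case and the other side in the bipartite case. Call $(A,B)$ \emph{valid} if every $z_i$ sends at least $\tau$ back edges to its target. Placing the $z_i$ in order shows that valid partitions exist. In a valid partition, every vertex of $V$ sends at least $\tau$ edges to vertices of its target outside $V(M)$. For vertices outside $T$, this holds because they have at least $20\tau$ edges in $J_1$ and fewer than $\tau$ edges to $T$.

\step{The split case.}
Fix a valid partition $(A,B)$. We claim that every frame $(F[W],L)$ with $W\in\{A,B\}$ is Hamiltonian. By Lemma~\ref{lem:expand}, all components of $F[W]-V(L)$ have more than $\alpha n$ vertices, so by~\eqref{eq:dense} there is only one. If the frame is not Hamiltonian, then Lemma~\ref{lem:rotate} with the trivial block system gives a fingerprint $(U,L,R_0,R_0)$ such that $\cE(R_0)$ has at least $\alpha^2n^2/2$ pairs, all inside $W$, and $e_F(\cE(R_0))=0$. This contradicts~\eqref{eq:dense} and proves the claim.

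There are two disjoint edges between $A\setminus V(M)$ and $B\setminus V(M)$. Otherwise, by K\H{o}nig's theorem, a single vertex $z\in V\setminus V(M)$ covers all such edges. Let $X'$ be the smaller of the sets obtained from $A$ and $B$ by removing $V(M)\cup\{z\}$. Then $n/3\le|X'|\le h$, and all neighbours of $X'$ lie in $X'\cup\{z\}\cup V(M)$. This contradicts \ref{D1}.

Add one or both of these edges to $M$ to obtain a matching $M'$ with a positive even number of edges between $A$ and $B$. Pair up the ends in $A$ of these crossing edges arbitrarily, and let $L_A$ consist of $M'[A]$ and these auxiliary pairs. As multiplicities are $o(d)$, the pair $(F[A],L_A)$ is a frame. Take a Hamilton cycle of it, delete the auxiliary pairs and attach the crossing edges of $M'$. This gives disjoint paths with ends in $B$ which cover $A$. Let $L_B$ consist of $M'[B]$ and the pairs of ends of these paths. Take a Hamilton cycle of the frame $(F[B],L_B)$ and substitute the paths for the pairs. The result is a Hamilton cycle of $F\cup M$ containing $M$.

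\step{The bipartite case: choosing the partition.}
The \emph{imbalance} of a valid partition with respect to $M$ is
\[
t=\big(|A\setminus V(M)|+e(M[A])\big)-\big(|B\setminus V(M)|+e(M[B])\big).
\]
We have $t=o(n)$, and moving one vertex changes $t$ by at most $2$. If $t\ge1$, then $|B\setminus V(M)|\le(n-t)/2$. So $|B\setminus V(M)|$ is at most $h$, and at most $h-t/6$ if $t\ge3$. We apply \ref{D1} with $Y=B\cup V(M)$ and obtain the following.
\begin{enumerate}[(i)]
\item If $t\ge1$, then $F[A\setminus V(M)]$ has two edges which are not parallel. (After finding one, apply \ref{D1} to $A\setminus V(M)$ without the ends of that edge.)
\item If $t\ge3$, then $F[A\setminus V(M)]$ has more than $\kappa td/6>16t\tau$ edges. So if its maximum degree is at most $2\tau$, it contains a matching of size $2t$.
\end{enumerate}
The same statements hold for $B$ with $-t$ in place of $t$.

We claim that there is a valid partition for which $|t|\le2$, or $t\ge3$ and $F[A\setminus V(M)]$ has a matching of size $2t$, or $t\le-3$ and $F[B\setminus V(M)]$ has a matching of size $2|t|$.

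Let $\Pi_B$ be the valid partition obtained by placing the $z_i$ in order, each into $B$ unless it has fewer than $\tau$ back edges to $A$. Then $F[A\setminus V(M)]$ has maximum degree at most $2\tau$. For $z_i\in A$ this follows from the rule and the ordering, and a vertex of $X\setminus T$ sends fewer than $\tau$ edges to each of $X$ and $T$. By (ii), the claim holds if $\Pi_B$ has imbalance at least $-2$.

Define $\Pi_A$ in the same way with $A$ and $B$ exchanged, and suppose that its imbalance is $t\le-3$. If $|M_0|\le\rho n$, then $\bar X\setminus T$ spans no edge, so $F[B\setminus V(M)]$ has maximum degree at most $2\tau$ and (ii) applies. If $|M_0|>\rho n$, then $|T|$ and $|t|$ are $O(\rho^2n)$, so $M_0$ has $2|t|$ edges avoiding $T$. Thus the claim holds if $\Pi_A$ has imbalance at most $2$.

It now suffices to show that we can pass from $\Pi_B$ to $\Pi_A$ through valid partitions by moving one vertex at a time, for then some partition on the way has $|t|\le2$. We use the recolouring argument for degenerate graphs from~\cite{DFFV}. The condition on $z_j$ involves only the positions of $z_1,\dots,z_j$. Suppose inductively that we have a suitable sequence of moves for $z_1,\dots,z_{j-1}$. If the next move would violate the condition on $z_j$, then $z_j$ has fewer than $2\tau$ back edges to the other side, and hence at least $97\tau$ to its own. In this case we move $z_j$ first, and its condition then holds both before and after that move. At the end we move $z_j$ to its position in $\Pi_A$ if necessary. This proves the claim.

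Fix a partition as in the claim. The rest of the proof is symmetric in $A$ and $B$, so assume $t\ge0$.

\step{The bipartite case: balancing.}
We extend $M$ to a matching $L$ with respect to which the imbalance is zero. Adding to $M$ an edge inside $A\setminus V(M)$ lowers the imbalance by one. For $t\le2$ we add $t$ edges given by (i), unless $t=2$ and they form a path $uzv$. In that case we delete $z$ from $A$ and add the pair $uv$, which we replace by $uzv$ in the final cycle.

For $t\ge3$, let $M_1$ be the matching of size $2t$ from the claim. We choose $t$ of its edges so that no vertex loses too many neighbours, using the rounding method of Beck and Fiala~\cite{BF}. For $v\in B$ and $f\in M_1$, let $a_{vf}$ be the number of edges from $v$ to $f$. Start with $x_f=1/2$ for all $f\in M_1$. Call $f$ \emph{floating} if $0<x_f<1$, and call $v$ \emph{active} if it sends more than $\tau/4$ edges to the floating members of $M_1$. We maintain $\sum_fx_f=t$, so if there are $k>0$ floating edges, then $k\ge2$. Fewer than $k/2$ vertices are active, since otherwise a set of at most $3k=o(n)$ vertices would span more than $k\tau/8$ edges, contrary to \ref{F3}. Thus, keeping $\sum_fx_f$ fixed, as well as $\sum_fa_{vf}x_f$ for all active $v$, imposes fewer than $k$ linear conditions. We can therefore change the floating variables subject to these conditions until one of them reaches $0$ or $1$.

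Repeat this until no edge is floating. A vertex that becomes inactive stays inactive, and its sum changes by at most $\tau/4$ afterwards. Hence finally $\sum_fa_{vf}x_f\le\frac12\sum_fa_{vf}+\tau/4$ for all $v\in B$. Let $L=M\cup\{f\colon x_f=1\}$. Every $v\in B$ has at least $\tau/4$ edges to $A\setminus V(L)$.

Let $F'$ consist of all edges between $A$ and $B$. For every value of $t$, we have obtained a frame $(F',L)$ of imbalance zero, and it suffices to show that it is Hamiltonian.

\step{The bipartite case: obtaining the cycle.}
By~\eqref{eq:dense}, there is an edge between any subsets of $A$ and $B$ of size at least $\alpha n$. By Lemma~\ref{lem:expand}, every component of $F'-V(L)$ has more than $\alpha n$ vertices on its larger side, and hence also on the other side. So $F'-V(L)$ is connected.

Let $A^*$ consist of $A\setminus V(L)$ and one end of each edge of $L[A]$, and define $B^*$ similarly. Then $|A^*|=|B^*|$, and $F'$ has a perfect matching $M^*$ between these sets. Otherwise Hall's theorem gives non-empty sets $X'\subseteq A^*$ and $Y'\subseteq B^*$ with no edge between them and $|X'|+|Y'|>|A^*|$. Each of them has fewer neighbours outside $V(L)$ than elements. By Lemma~\ref{lem:expand}, both have size more than $\alpha n$, a contradiction.

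The components of $L\cup M^*$ are paths with at most three edges, and they form a block system. Give weight $1$ to the vertices of $V(L)$ and weight $2$ to all others. Every block has the same weight in $A$ as in $B$. Consider a full path on a union of blocks $U$. Its edges outside $L$ all join $A$ to $B$. Their number equals the weight of $U\cap A$ minus the number of ends of the path in $A$, and likewise for $B$. So the path has one end in $A$ and one in $B$.

If $(F',L)$ is not Hamiltonian, then Lemma~\ref{lem:rotate} gives a fingerprint $(U,L,R_0,R_0)$ such that $\cE(R_0)\subseteq A*B$ has at least $\alpha^2n^2/2$ pairs and $e_F(\cE(R_0))=0$. This contradicts~\eqref{eq:dense} and completes the proof.
\end{proof}

\section{Subgraphs without Hamilton Berge cycles}\label{sec:lower}

Theorem~\ref{thm:main}(b) follows from Lemma~\ref{lem:pseudo} and the next proposition. A random partition would lose a factor of order $\sqrt{\ln n}$ in the error term, so we use an optimised one.

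\begin{proposition}\label{prop:lower}
Let $C=C(r)$ be large, and let $\cH$ be pseudorandom with $\delta_1(\cH)\ge2$. Then $\cH$ has a spanning subgraph $H$ without a Hamilton Berge cycle such that $\delta_1(H)\ge2$ and $\deg_H(v)\ge(\theta-C\sigma/d)\deg_\cH(v)$ for all $v$. If $\delta_1(\cH)\ge3d/4$, then also $\delta_1(H)\ge\theta d-C\sigma$.
\end{proposition}

\begin{proof}
Let $B_0$ contain each vertex independently with probability $1/2-\eta$. Call an edge $e\ni v$ of $\cH$ \emph{safe for $v$} if at most one vertex of $e\setminus\{v\}$ lies outside $B_0$. For $\eta=0$ this has probability $r2^{1-r}\ge2\theta$, so we can fix $\eta=\eta(r)>0$ for which it has probability at least $1.9\theta$.

Say that $v$ \emph{fails} if fewer than $1.8\theta\deg_\cH(v)$ edges are safe for it. The squares of the degrees of the pairs containing $v$ sum to at most $r\Delta_2(\cH)\deg_\cH(v)$. By Theorem~\ref{thm:mcd} and \ref{P2}, a vertex which is not small fails with probability $\exp(-\Omega(\min\{d,\ln^2n\}))=o(1/d)$. So a.a.s.\ only $o(n)$ edges contain a failing or a small vertex. Add all vertices of these edges to $B_0$. We obtain a set $B_0$ with $|B_0|\le(1-\eta)n/2$ such that every $v$ has at least $\max\{2,1.8\theta\deg_\cH(v)\}$ safe edges.

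Put $w(v)=(\theta-C\sigma/d)\max\{\deg_\cH(v),d\}$, and choose $B\supseteq B_0$ to maximise $\sum_{v\in B}w(v)-e(\cH[B])$. Then
\[
\deg_\cH(v,B)\ge w(v)\quad\text{for }v\notin B\qquad\text{and}\qquad\deg_\cH(v,B)\le w(v)\quad\text{for }v\in X:=B\setminus B_0.
\]
Suppose that $|B|\ge n/2$. Then $|B|-1\ge h$ and $|X|\ge\eta n/2$. By \ref{P3} and~\eqref{eq:degrees},
\[
\theta d|X|-K\sigma n\le\sum_{v\in X}\deg_\cH(v,B)\le\sum_{v\in X}w(v)\le(\theta d-C\sigma)|X|+K\sigma n,
\]
which is false for $C>4K/\eta$. Hence $A=[n]\setminus B$ has more than $n/2$ vertices.

Let $H$ consist of the edges of $\cH$ with at most one vertex in $A$. In every cyclic ordering of $[n]$ two vertices of $A$ are consecutive, so $H$ has no Hamilton Berge cycle. A vertex $v\in A$ has degree at least $w(v)\ge2$ in $H$, and a vertex of $B$ keeps all its safe edges. This gives all the claimed bounds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:binomial}]
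Write $\Hrnp=\cH_m$, where $m$ is binomially distributed and independent of the process. Let $d_m$ and $\sigma_m$ be the parameters belonging to $m$. The variance of $d_m$ is $r(1-p)d/n$, so a.a.s.\ $|d_m-d|\le\sigma$. Since $(1-p)d$ is a $1$-Lipschitz function of $d$, this implies $\sigma_m\le2\sigma$. The first claim now follows from Theorem~\ref{thm:main}(a) for any $C'\ge2C+2$. If $d\ge C'\ln n$ and $C'$ is large, then a.a.s.\ $\delta_1(\cH_m)\ge3d_m/4$ by Theorem~\ref{thm:chernoff}, and Proposition~\ref{prop:lower} gives the second claim.
\end{proof}

\section{A P\'osa-type condition}\label{sec:posa}

\begin{proof}[Proof of Theorem~\ref{thm:posa}]
We may assume that $\gamma<1/2$ and that $\cH=\cH_m$ is pseudorandom. Apply Lemma~\ref{lem:sampling} with $c=\gamma$, and suppose that $(F,M)$ is not Hamiltonian. Put $\gamma'=\gamma/(2r)$.

Let $J$ be any test graph of $F$ with $e_F(J)=0$, and let $D$ be its complement. We claim that
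\begin{equation}\label{eq:posa}
\deg_D(v_i)\ge\min\{i,n/2\}+\gamma'n\qquad\text{for all but $o(n)$ indices }i.
\end{equation}
Let $X$ be the set of vertices violating this inequality. For $v_i\in X$ we have $p\binom{\deg_D(v_i)}{r-1}\le(\min\{i/n,1/2\}^{r-1}+\gamma/2)d$. So \eqref{eq:count}, \eqref{eq:degrees} and \ref{P4} give $r\,e_H(J)\ge\gamma d|X|/2-o(dn)$. On the other hand $e_H(J)=o(dn)$ by \ref{F4}, which proves~\eqref{eq:posa}.

A set $S$ of size $\Omega(n)$ contains a vertex $v_i$ with $i\ge|S|-o(n)$, even after $o(n)$ vertices are discarded. Hence \eqref{eq:posa} has the following consequence.
\begin{itemize}
\item[($\star$)] If $|S|=\Omega(n)$ and all but $o(n)$ vertices of $S$ have degree at most $|S|+o(n)$ in $D$, then $|S|\ge(1+\gamma')n/2$.
\end{itemize}
Every component $S$ of $F-V(M)$ has more than $\alpha n$ vertices. Applying ($\star$) with $J=S*\big([n]\setminus(S\cup V(M))\big)$ gives $|S|>n/2$. So $F-V(M)$ is connected.

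Now take $\Phi$, $D$ and $g$ from Lemma~\ref{lem:container}, and write $\cE=\cE(R)$. For $xy\in\cE$, rotating a full path from $x$ to $y$ at each vertex of $N_D(x)\setminus V(M)\subseteq U$ shows that
\[
\deg_D(x)\le\deg_\cE(y)+g(x,y)/n+2|M|.
\]
All but $o(n)$ vertices $y\in U$ satisfy $\sum_xg(x,y)\le\sqrt\beta\,n^3$. For each such $y$ with $\deg_\cE(y)=\Omega(n)$, we can apply ($\star$) to $S=N_\cE(y)$ and obtain $\deg_\cE(y)\ge(1+\gamma')n/2$. By Lemma~\ref{lem:rotate}(a), there are $\Omega(n)$ such vertices $y$. Each has at least $\gamma'n/2$ neighbours $v_i$ in $\cE$ with $i>n/2$. Consequently, $\Omega(n)$ vertices $v_i$ with $i>n/2$ have degree $\Omega(n)$ in $\cE$. All but $o(n)$ of them have degree more than $n/2$ in $\cE$, by what we have just shown, and also in $D$, by~\eqref{eq:posa}. This is impossible, because $\cE$ and $D$ are edge-disjoint.
\end{proof}

\end{document}
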